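\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Emin}{E_{\min}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Minimizing travelling waves for the Gross-Pitaevskii equation:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\'ethuel, Gravejat and Saut on travelling waves which minimize the Gross-Pitaevskii energy at fixed momentum. Such waves exist for every positive momentum in dimension two. In dimension three they exist exactly from a positive threshold onwards, and no travelling wave has small energy. Our argument combines a transverse dilation with compactly supported perturbations of a minimizing sequence, in the manner of Brezis and Lieb. It requires no concentration-compactness decomposition, and no definition of the momentum on the energy space.
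\end{abstract}

\section{Introduction}

\subsection{Statement of the results}

Let $N = 2$ or $N = 3$, and write $x = (x_1, x_\perp)$ for the points of $\R^N$. A map of the form $\Psi(x,t) = u(x_1 - ct, x_\perp)$, with $c \in \R$, solves the Gross-Pitaevskii equation
\begin{equation}
\tag{GP}
i \partial_t \Psi = \Delta \Psi + \Psi (1 - |\Psi|^2)
\end{equation}
if and only if its profile satisfies
\begin{equation}
\tag{TWc}\label{TWc}
i c \partial_1 u + \Delta u + u (1 - |u|^2) = 0 \quad \text{on } \R^N.
\end{equation}
By a finite energy solution we mean a weak solution $u \in H^1_\loc(\R^N, \C)$ for which
$$E(u) = \int_{\R^N} e(u), \quad \text{where } e(u) = \frac12 |\nabla u|^2 + \frac14 (1 - |u|^2)^2,$$
is finite. The formal and numerical work of Jones, Putterman and Roberts \cite{JR, JPR} predicted branches of such solutions, with speeds below the speed of sound $\sqrt2$.

Equation \eqref{TWc} expresses that $E$ is critical when the momentum
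$$p(v) = \frac12 \int_{\R^N} \langle i \partial_1 v, v - 1 \rangle, \quad \text{where } \langle z_1, z_2 \rangle = \Re(\overline{z_1} z_2),$$
is held fixed. Following \cite{BGS}, we work in $W(\R^N) = \{1\} + V(\R^N)$, where $V(\R^N)$ is the space of maps $w : \R^N \to \C$ such that
$$\| w \|_V = \| \nabla w \|_{L^2} + \| \Re w \|_{L^2} + \| \Im w \|_{L^4} + \| \nabla \Re w \|_{L^{4/3}} < + \infty.$$
Both $E$ and $p$ are defined on $W(\R^N)$ (see Lemma \ref{density}), and for $\p > 0$ we set
$$\Emin(\p) = \inf \{ E(v) : v \in W(\R^N), \ p(v) = \p \}.$$
Our aim is a new proof of the two main theorems of B\'ethuel, Gravejat and Saut \cite{BGS}.

\begin{theorem}
\label{dim2}
Assume $N = 2$. For every $\p > 0$, the infimum $\Emin(\p)$ is achieved by a non-constant map $u_\p \in W(\R^2)$, which is a finite energy solution to \eqref{TWc} with speed $0 < c(u_\p) < \sqrt2$.
\end{theorem}

\begin{theorem}
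\label{dim3}
Assume $N = 3$. There is a number $\p_0 > 0$ with the following properties.\\
i) If $0 < \p < \p_0$, then $\Emin(\p) = \sqrt2 \p$, and this infimum is not achieved.\\
ii) If $\p \geq \p_0$, then $\Emin(\p)$ is achieved by a non-constant map $u_\p \in W(\R^3)$, which is a finite energy solution to \eqref{TWc} with speed $c(u_\p) > 0$. One has $E(u_{\p_0}) = \sqrt2 \p_0$, and $E(u_\p) < \sqrt2 \p$ for $\p > \p_0$.\\
iii) For some constant $0 < \mathcal{E}_0 \leq \sqrt2 \p_0$, every non-constant finite energy solution $u$ to \eqref{TWc}, whatever its speed, satisfies $E(u) \geq \mathcal{E}_0$.\\
iv) One has $\sup \{ c(u_\p) : \p \geq \p_0 \} < \sqrt2$, where the supremum may be taken over all minimizers.
\end{theorem}

\begin{remark}
Waves of small speed or large momentum had been constructed earlier in \cite{BS, BOS, Chiron}. The proof in \cite{BGS} minimizes on expanding tori, within a topological sector if $N = 2$. It decomposes the minimizers into bubbles, and shows that there is only one bubble by means of the concavity of $\Emin$ and the analyticity of solutions. A second proof of existence above the threshold is due to Chiron and Mari\c{s} \cite{CM}. They extend the momentum to all maps of finite energy, and apply the concentration-compactness principle with the help of a nonlinear regularization procedure. None of these tools is needed below. Both papers contain further results which we do not address, such as symmetry and transonic asymptotics in \cite{BGS}, or general nonlinearities and orbital stability in \cite{CM}.
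\end{remark}

\begin{remark}
Statement iii) was extended to higher dimensions in \cite{dL} and sharpened in \cite{CM}. Prescribing the speed instead of the momentum is a different problem. It was solved in \cite{Maris} for $N \geq 3$, and for $N = 2$ in \cite{BR} (almost every subsonic speed) and \cite{GLQW} (every subsonic speed).
\end{remark}

We take for granted the Sobolev and Rellich theorems, interior elliptic regularity and Mikhlin's multiplier theorem. The only result on travelling waves that we quote is the following theorem of Gravejat \cite{Gsuper}: \emph{for $N \geq 2$ and $|c| > \sqrt2$, every finite energy solution to \eqref{TWc} is constant.} As in \cite{BGS}, it reduces statement iii) to the range $|c| \leq \sqrt2$. We use it for nothing else.

\subsection{The main steps of the proofs}

Set
$$\theta(\p) = \frac{\Emin(\p)}{\p}, \qquad E_\perp(v) = \frac12 \int_{\R^N} |\nabla_\perp v|^2, \qquad \alpha = \frac{2}{N - 1}.$$
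If a map $v$ of finite energy does not depend on one of the variables, then neither does the integrable function $e(v)$, which must therefore vanish. Hence
\begin{equation}
\label{nonconstant}
0 < E_\perp(v) < E(v) \quad \text{for every non-constant map $v$ of finite energy.}
\end{equation}
The behaviour of $E$ and $p$ under dilations gives the following lemma.

\begin{lemma}
\label{dilation}
Let $\p > 0$ and $v \in W(\R^N)$. If $p(v) > 0$, then
\begin{equation}
\label{master}
\theta(\p) \, p(v) \leq E(v) + \Big( \Big( \frac{p(v)}{\p} \Big)^\alpha - 1 \Big) E_\perp(v).
\end{equation}
Whatever the sign of $p(v)$, we have
\begin{equation}
\label{lower}
E(v) \geq \theta(\p) \min \{ |p(v)|, \p \}, \quad \text{with strict inequality if } 0 < |p(v)| < \p.
\end{equation}
Moreover, $\Emin$ is non-decreasing, $\theta$ is non-increasing, and both are continuous on $(0, + \infty)$.
\end{lemma}

\begin{proof}
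For $t > 0$, the map $v_t(x) = v(x_1, t^{- 1/(N - 1)} x_\perp)$ satisfies
$$p(v_t) = t \, p(v), \qquad E(v_t) = t \big( E(v) + (t^{- \alpha} - 1) E_\perp(v) \big).$$
The choice $t = \p / p(v)$ gives \eqref{master}. Since maps of positive momentum exist (see \eqref{testp}), it also shows that $\Emin$ is finite.

To prove \eqref{lower}, we may assume $p(v) > 0$, because $p(\overline v) = - p(v)$. If $p(v) < \p$, the strict inequality follows from \eqref{master} and \eqref{nonconstant}. If $p(v) \geq \p$, then $x \mapsto v(\lambda x)$ has momentum $\p$ for some $\lambda \geq 1$, and energy at most $E(v)$. Finally, \eqref{lower} yields $\Emin(\q) \leq \Emin(\p) \leq \frac{\p}{\q} \Emin(\q)$ for $0 < \q < \p$, whence the last assertion.
\end{proof}

A single family of comparison maps locates $\theta$ with respect to the speed of sound.

\begin{prop}
\label{upper}
We have $\theta(\p) \leq \sqrt2$ for every $\p > 0$. The inequality is strict for every $\p > 0$ if $N = 2$, and for $\p$ large enough if $N = 3$.
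\end{prop}

We call $(v_n)$ a minimizing sequence for $\Emin(\p)$ if $v_n \in W(\R^N)$, $p(v_n) \to \p$ and $E(v_n) \to \Emin(\p)$. A convolution with a fixed mollifier is enough to show that, below the speed of sound, something survives in the limit.

\begin{prop}
\label{nonvanishing}
If $\theta(\p) < \sqrt2$, then every minimizing sequence for $\Emin(\p)$ has a subsequence which, after translations, converges weakly in $H^1_\loc(\R^N)$ to a non-constant map.
\end{prop}

The central point is that any non-constant limit is a minimizer.

\begin{prop}
\label{key}
Let $\p > 0$. Assume that a minimizing sequence for $\Emin(\p)$ converges weakly in $H^1_\loc(\R^N)$ to a non-constant map $u$. Then, after multiplication by a constant of modulus one, $u$ belongs to $W(\R^N)$ and achieves $\Emin(\p)$. It solves \eqref{TWc} with
\begin{equation}
\label{speed}
c = c(u) = \theta(\p) - \frac{\alpha}{\p} E_\perp(u) \in (0, \sqrt2).
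\end{equation}
\end{prop}

The obstacle is that $u$ is at first only a map of finite energy, so that $p(u)$ has no meaning. However, adding a fixed $w \in C_c^\infty(\R^N)$ to the sequence changes $E$ and $p$ by local quantities, which pass to the limit. For small $w$, inequality \eqref{master} shows that $u$ solves \eqref{TWc} with $|c| < \sqrt2$. This makes the next result available.

\begin{prop}
\label{inW}
A finite energy solution to \eqref{TWc} with $|c| < \sqrt2$ belongs to $W(\R^N)$, after multiplication by a constant of modulus one.
\end{prop}

We may then take $w$ close to $1 - u$. This removes $u$ from the sequence, and \eqref{lower}, applied to $u$ and to what is left, shows that $u$ carries all the momentum.

Propositions \ref{nonvanishing} and \ref{key} provide a minimizer whenever $\theta(\p) < \sqrt2$. In dimension three, the energy gap and the study of the threshold both come from one further estimate.

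\begin{prop}
\label{gap}
Assume $N = 3$. For every $M > 0$, there is $\delta(M) > 0$ such that every non-constant solution $u$ to \eqref{TWc} with $|c| \leq \sqrt2$ and $E(u) \leq M$ satisfies $\max_{\R^3} e(u) \geq \delta(M)$.
\end{prop}

Several of these ideas are borrowed. Perturbing a minimizing sequence by a fixed compactly supported map, and then letting this map depend on the weak limit, is the method of Brezis and Lieb \cite{BL} (see also \cite{Sabin}). Local variations are used in the same spirit in \cite{JLW}, to obtain Landau-Lifshitz waves of given speed without defining the momentum of the limit. Excluding dichotomy by scaling goes back to Lions \cite{Lions}. Transverse dilations play a central role in \cite{Maris}, and subadditivity replaces concavity in \cite{Audiard}. Proposition \ref{inW} is a weak form of Gravejat's decay estimates \cite{Gdecay}, and our proof follows his use of Fourier multipliers. Inequality \eqref{sound}, the transonic scaling of the comparison maps, and the square integrability of the symbol $L$ in Subsection \ref{three} all appear in \cite{BGS}. What we believe to be new is the way these ideas are combined in Proposition \ref{key}, together with the short proofs of Propositions \ref{nonvanishing} and \ref{gap}.

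\subsection{Outline of the paper}

Section \ref{solutions} deals with solutions to \eqref{TWc} and proves Propositions \ref{inW} and \ref{gap}. Section \ref{functionals} contains some elementary facts on $E$ and $p$, and the proof of Proposition \ref{upper}. Propositions \ref{nonvanishing} and \ref{key} are proved in Section \ref{sequences}, and the two theorems in Section \ref{conclusion}. The letter $K$ denotes constants which may change from line to line.

\section{Properties of finite energy solutions}
\label{solutions}

In this section, $u$ is a finite energy solution to \eqref{TWc} with $|c| \leq \sqrt2$, and $\eta = 1 - |u|^2$.

\subsection{Uniform bounds}

\begin{lemma}
\label{regularity}
If $E(u) \leq M$, then $u$ is smooth and $\| u \|_{C^k(\R^N)} \leq K(k, M)$ for every $k$. In particular, $e(u)$ is $K(M)$-Lipschitz and tends to $0$ at infinity.
\end{lemma}

\begin{proof}
On each unit ball, the energy bounds $u$ in $H^1$, hence in $L^6$. By \eqref{TWc}, it bounds $\Delta u$ in $L^2$, and so $u$ in $H^2$ on a smaller ball. Since $H^k$ is an algebra for $k \geq 2$ and $N \leq 3$, we can iterate. Finally, an integrable Lipschitz function tends to $0$ at infinity.
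\end{proof}

\subsection{The equation in Fourier variables}

By Lemma \ref{regularity}, $|u| \geq \frac12$ outside a ball. If $N = 3$, the exterior of this ball is simply connected. If $N = 2$, let $d$ be the degree of $u/|u|$ on large circles. The Cauchy-Schwarz inequality gives $\int_{|x| = r} |\nabla u|^2 \geq \frac{\pi d^2}{2 r}$ for large $r$, so that $d = 0$. In both cases there is a smooth function $\varphi : \R^N \to \R$ such that $u = |u| e^{i \varphi}$ outside a ball. We fix any such function, and note that $\nabla \varphi \in L^2$.

The current $j = \langle i u, \nabla u \rangle$ equals $|u|^2 \nabla \varphi$ wherever $u = |u| e^{i \varphi}$. Taking the scalar product of \eqref{TWc} with $i u$ and with $u$, we find
\begin{equation}
\label{hydro}
\div j = \frac{c}{2} \partial_1 \eta, \qquad - \Delta \eta + 2 \eta - 2 c j_1 = 2 |\nabla u|^2 + 2 \eta^2.
\end{equation}
Set
$$G = j - \nabla \varphi, \qquad F = 2 |\nabla u|^2 + 2 \eta^2 + 2 c G_1.$$
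Outside a ball, $G = - \eta \nabla \varphi$ and $|F| + |G| \leq K e(u)$. Hence $F$ and $G$ belong to $L^1 \cap L^\infty$. We now take the Fourier transform of \eqref{hydro}, and use that $\widehat{\nabla \varphi}(\xi)$ is parallel to $\sigma = \xi / |\xi|$. This gives, almost everywhere,
\begin{equation}
\label{fourier}
\widehat{\nabla \varphi} = \Big( \frac{c}{2} \sigma_1 \widehat{\eta} - \sigma \cdot \widehat{G} \Big) \sigma, \qquad D_c \, \widehat{\eta} = \widehat{F} - 2 c \sigma_1 \, \sigma \cdot \widehat{G},
\end{equation}
where $D_c(\xi) = |\xi|^2 + 2 - c^2 \sigma_1^2$.

\subsection{Subsonic solutions: proof of Proposition \ref{inW}}

Mikhlin's theorem \cite[Chapter IV]{Stein} states that a function $m$, smooth on $\R^N \setminus \{0\}$ and such that $|\xi|^{|\beta|} \partial^\beta m$ is bounded for every multi-index $\beta$, is an $L^q$-multiplier for $1 < q < + \infty$. If $|c| < \sqrt2$, then $D_c$ is comparable to $1 + |\xi|^2$, and $|\xi|^{|\beta|} |\partial^\beta D_c| \leq K(\beta) (1 + |\xi|^2)$. The theorem therefore applies to $1/D_c$ and $\xi_k / D_c$, as well as to $\sigma_k \sigma_l$. By \eqref{fourier}, the functions $\eta$, $\nabla \eta$ and $\nabla \varphi$ belong to $L^q$ for every $1 < q < + \infty$.

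The Sobolev inequality with $q = \frac{4N}{N + 4}$ provides a constant $\varphi_\infty$ such that $\varphi - \varphi_\infty \in L^4$. Multiplying $u$ by $e^{- i \varphi_\infty}$, we may assume that $\varphi_\infty = 0$. Outside a ball, we then have
$$|\Im u| \leq K |\varphi|, \qquad |\Re u - 1| \leq |\eta| + \varphi^2, \qquad |\nabla \Re u| \leq |\nabla \eta| + K |\varphi| |\nabla \varphi|.$$
The right-hand sides belong to $L^4$, $L^2$ and $L^{4/3}$ respectively. Since $u$ is smooth and $\nabla u \in L^2$, we conclude that $u \in W(\R^N)$. \qed

\subsection{Solutions in dimension three: proof of Proposition \ref{gap}}
\label{three}

Let $\delta = \max e(u)$. We may assume that $\delta \leq \frac1{16}$, so that $|\eta| \leq \frac12$, and choose $\varphi$ such that $u = |u| e^{i \varphi}$ on the whole of $\R^3$. Then, everywhere and with universal constants,
$$|F| + |G| \leq K e(u), \qquad e(u) \leq K \big( \eta^2 + |\nabla \eta|^2 + |\nabla \varphi|^2 \big).$$
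The first inequality shows that $H = |\widehat F| + |\widehat G|$ satisfies
\begin{equation}
\label{boundH}
\| H \|_{L^\infty} \leq K E(u), \qquad \| H \|_{L^2}^2 \leq K \delta E(u).
\end{equation}
Since $|c| \leq \sqrt2$, we have $1/D_c \leq L$, where $L(\xi) = (|\xi|^2 + 2 |\sigma_\perp|^2)^{-1}$. In spherical coordinates,
$$\int_{\R^3} L^2 = 2 \pi \int_0^\pi \int_0^{+ \infty} \frac{r^2 \sin s}{(r^2 + 2 \sin^2 s)^2} \, dr \, ds = \frac{\pi^3}{2 \sqrt2} < + \infty.$$
By \eqref{fourier} and the inequality $|\xi|^2 L \leq 1$, each of $|\widehat \eta|$, $|\xi| |\widehat \eta|$ and $|\widehat{\nabla \varphi}|$ is at most $K (1 + L) H$. We apply Plancherel's formula, and use \eqref{boundH} separately on $\{ L \leq T \}$ and $\{ L > T \}$. For every $T > 0$, this yields
$$E(u) \leq K \int_{\R^3} (1 + L^2) H^2 \leq K_0 (1 + T^2) \, \delta E(u) + K_0 E(u)^2 \int_{\{ L > T \}} L^2,$$
with $K_0$ universal. Choose $T = T(M)$ so large that $K_0 M \int_{\{ L > T \}} L^2 \leq \frac12$. Since $0 < E(u) \leq M$, we obtain $2 K_0 (1 + T^2) \delta \geq 1$. \qed

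\section{Properties of the energy and the momentum}
\label{functionals}

\subsection{Compactly supported maps}

\begin{lemma}
\label{density}
The functionals $E$ and $p$ are well defined and continuous on $W(\R^N)$, and $C_c^\infty(\R^N)$ is dense in $V(\R^N)$.
\end{lemma}

\begin{proof}
We have $V(\R^N) \subset L^4$, because $H^1 \subset L^4$. Continuity then follows from H\"older's inequality and the identities
$$1 - |1 + w|^2 = - 2 \Re w - |w|^2, \qquad \langle i \partial_1 w, w \rangle = (\partial_1 \Re w) \Im w - (\partial_1 \Im w) \Re w.$$
Let $\chi \in C_c^\infty(\R^N, \R)$ be equal to $1$ on the unit ball, and $\chi_R = \chi(\cdot / R)$. For $R \geq 1$, the gradient $\nabla \chi_R$ is bounded in $L^4$ and vanishes for $|x| < R$. Given $w \in V(\R^N)$, it follows that $w \nabla \chi_R \to 0$ in $L^2$ and $(\Re w) \nabla \chi_R \to 0$ in $L^{4/3}$, as $R \to + \infty$. Hence $\chi_R w \to w$ in $V(\R^N)$, and it remains to mollify.
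\end{proof}

For $v \in W(\R^N)$ and $w \in C_c^\infty(\R^N)$, an integration by parts gives
\begin{equation}
\label{increment}
p(v + w) - p(v) = \frac12 \int_{\R^N} \langle i \partial_1 (2 v + w), w \rangle.
\end{equation}

Suppose next that $v \in \{1\} + C_c^\infty(\R^N)$ does not vanish. Write $v = \varrho e^{i \varphi}$ and $\eta = 1 - \varrho^2$. Outside a ball, $\varphi$ takes its values in $2 \pi \Z$, so it is constant there. Hence $\partial_1 \varphi$ has zero integral, as does $\partial_1 v$, and
\begin{equation}
\label{polar}
p(v) = \frac12 \int_{\R^N} \eta \, \partial_1 \varphi, \qquad e(v) = \frac12 |\nabla \varrho|^2 + \frac12 \varrho^2 |\nabla \varphi|^2 + \frac14 \eta^2.
\end{equation}
Since $\varrho |\eta \, \partial_1 \varphi| \leq \sqrt2 e(v)$, we deduce that
\begin{equation}
\label{sound}
\sqrt2 \, \big( \inf_{\R^N} |v| \big) \, p(v) \leq E(v).
\end{equation}

\subsection{An upper bound for $\Emin$: proof of Proposition \ref{upper}}

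Fix a real function $f \in C_c^\infty(\R^N)$ such that
$$I_3 = \frac{1}{\sqrt2} \int_{\R^N} (\partial_1 f)^3 > I_2 = \int_{\R^N} \Big( \frac14 (\partial_1^2 f)^2 + \frac12 |\nabla_\perp f|^2 \Big).$$
A large multiple of $f_1(x_1) f_2(x_\perp)$ will do, where $f_2 \geq 0$ is non-zero and $f_1'$ is a test function with zero integral and $\int_\R (f_1')^3 > 0$. For $0 < \mu \leq 1$ and small $\eps > 0$, define $v = \varrho e^{i \varphi} \in \{1\} + C_c^\infty(\R^N)$ by
$$\varphi(x) = \mu \eps f(\eps x_1, \eps^2 x_\perp), \qquad \eta = 1 - \varrho^2 = \sqrt2 \, \partial_1 \varphi.$$
With $\kappa = \frac{1}{\sqrt2} \int_{\R^N} (\partial_1 f)^2$, formulae \eqref{polar} give
\begin{equation}
\label{testp}
p(v) = \kappa \mu^2 \eps^{5 - 2N}
\end{equation}
and, uniformly in $\mu$,
\begin{align*}
E(v) - \sqrt2 p(v) & = \int_{\R^N} \Big( \frac{|\nabla \partial_1 \varphi|^2}{4 \varrho^2} + \frac{\varrho^2}{2} |\nabla_\perp \varphi|^2 - \frac{(\partial_1 \varphi)^3}{\sqrt2} \Big) \\
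& = \mu^2 \eps^{7 - 2N} \big( I_2 - \mu I_3 + O(\eps^2) \big).
\end{align*}
Taking $\mu = 1$, we obtain $\theta(\kappa \eps^{5 - 2N}) < \sqrt2$ for every small $\eps$. As $\theta$ is non-increasing, this proves both strict inequalities. Finally, let $N = 3$ and $\p > 0$. The choice $\mu^2 = \p \eps / \kappa$ gives $p(v) = \p$ and $E(v) = \sqrt2 \p + O(\eps^2)$, so that $\theta(\p) \leq \sqrt2$. \qed

\section{Limits of minimizing sequences}
\label{sequences}

In this section, $(v_n)$ is a minimizing sequence for $m = \Emin(\p)$. The energy controls the $H^1$-norm on unit balls, so any sequence of translates of the $v_n$ has a subsequence which converges weakly in $H^1_\loc$. The convergence is strong in $L^4_\loc$ by Rellich's theorem, and the limit has energy at most $m$ by lower semicontinuity.

\subsection{Proof of Proposition \ref{nonvanishing}}

By Lemma \ref{density}, we may assume that $v_n \in \{1\} + C_c^\infty(\R^N)$, since perturbations tending to $0$ in $V(\R^N)$ do not affect the local limits of translates. Let $k_h \geq 0$ be a smooth function of integral one supported in $B(0, h)$. For $v \in \{1\} + C_c^\infty(\R^N)$, we claim that $v^h = k_h * v$ satisfies
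\begin{equation}
\label{mollify}
p(v^h) \geq p(v) - 2 h E(v), \qquad E(v^h) \leq (1 + h^2) E(v).
\end{equation}
Indeed, we have $\| \nabla v^h \|_{L^2} \leq \| \nabla v \|_{L^2}$, and $\| v(\cdot - y) - v \|_{L^2} \leq h \| \nabla v \|_{L^2}$ for $|y| \leq h$. The first inequality thus follows from \eqref{increment} with $w = v^h - v$. For the second, set $U(z) = \frac14 (1 - |z|^2)^2$. The function $z \mapsto U(z) + \frac12 |z - v(x)|^2$ differs from $\frac14 |z|^4$ by an affine function, so it is convex. Jensen's inequality gives
$$U(v^h(x)) \leq \int_{\R^N} k_h(y) \Big( U(v(x - y)) + \frac12 |v(x - y) - v(x)|^2 \Big) dy,$$
and it remains to integrate with respect to $x$.

Since $m < \sqrt2 \p$, we can fix $h > 0$ and $0 < \delta < 1$ such that
$$(1 + h^2) m < \sqrt2 \, \delta \, (\p - 2 h m).$$
By \eqref{mollify}, $E(v_n^h) < \sqrt2 \, \delta \, p(v_n^h)$ for large $n$, so that $\inf |v_n^h| < \delta$ by \eqref{sound}. After a translation, $|v_n^h(0)| < \delta$. Any weak limit $u$ of the translated sequence then satisfies $|(k_h * u)(0)| \leq \delta < 1$. Since a constant of finite energy has modulus one, $u$ is not constant. \qed

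\subsection{Proof of Proposition \ref{key}}

Passing to a subsequence, we may assume that $E_\perp(v_n) \to a$. Both $E_\perp$ and $E - E_\perp$ are lower semicontinuous, so \eqref{nonconstant} gives
\begin{equation}
\label{lsc}
a \geq E_\perp(u) > 0, \qquad m - a \geq E(u) - E_\perp(u) > 0.
\end{equation}
For $w \in C_c^\infty(\R^N)$, set
$$I(w) = E(u + w) - E(u), \qquad J(w) = \frac12 \int_{\R^N} \langle i \partial_1 (2 u + w), w \rangle.$$
The changes in $E$, $E_\perp$ and $p$ caused by adding $w$ to $v_n$ are integrals over the support of $w$ (see \eqref{increment}), in which $\nabla v_n$ appears only linearly. Hence
\begin{equation}
\label{limits}
\begin{gathered}
E(v_n + w) \to m + I(w), \qquad p(v_n + w) \to \p + J(w), \\
E_\perp(v_n + w) \to a + E_\perp(u + w) - E_\perp(u).
\end{gathered}
\end{equation}

\medskip
\noindent \textbf{Step 1.} \emph{The map $u$ solves \eqref{TWc} with $c = (m - \alpha a)/\p$, and $|c| < \sqrt2$.}

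Fix $w \in C_c^\infty(\R^N)$. For $s \in \R$ small, $\p + J(s w)$ is positive. We apply \eqref{master} to $v_n + s w$ and let $n \to + \infty$, which gives
$$\frac{m}{\p} \big( \p + J(s w) \big) \leq m + I(s w) + \Big( \Big( 1 + \frac{J(s w)}{\p} \Big)^\alpha - 1 \Big) \big( a + O(s) \big).$$
Since $J(s w) = O(s)$, this reads $I(s w) - c J(s w) \geq - K s^2$. The number $s$ may have either sign, so the derivative of the left-hand side at $s = 0$ vanishes:
$$\int_{\R^N} \Big( \langle \nabla u, \nabla w \rangle - (1 - |u|^2) \langle u, w \rangle - c \langle i \partial_1 u, w \rangle \Big) = 0.$$
This is \eqref{TWc}. By \eqref{lsc}, $0 < \alpha a < 2 m$, so that $|c| < \theta(\p) \leq \sqrt2$ by Proposition \ref{upper}.

\medskip
\noindent \textbf{Step 2.} \emph{Up to a constant factor of modulus one, $u$ is a minimizer.}

We apply \eqref{lower} to $v_n + w$. In view of \eqref{limits}, we obtain
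\begin{equation}
\label{transfer}
m + I(w) \geq \theta(\p) \min \{ |\p + J(w)|, \p \} \quad \text{for every } w \in C_c^\infty(\R^N).
\end{equation}
The quantities $I(w)$ and $J(w)$ do not change when $u$ and $w$ are multiplied by the same constant of modulus one. By Step 1 and Proposition \ref{inW}, we may therefore assume in \eqref{transfer} that $u \in W(\R^N)$. Then $\q = p(u)$ is defined, and $J(w) = p(u + w) - \q$ by \eqref{increment}. Using Lemma \ref{density}, we let $w$ tend to $1 - u$ in $V(\R^N)$. Then $E(u + w)$ and $p(u + w)$ tend to $0$, so that
$$m - E(u) \geq \theta(\p) \min \{ |\p - \q|, \p \}.$$
Since $E(u) > 0$ and $m = \theta(\p) \p$, the minimum is smaller than $\p$. Consequently,
$$\q > 0 \quad \text{and} \quad E(u) \leq \theta(\p) \big( \p - |\p - \q| \big).$$
If $\q < \p$, this gives $E(u) \leq \theta(\p) \q$. If $\q > \p$, it gives $E(u) < \theta(\p) \p$. Both contradict \eqref{lower}. Hence $p(u) = \p$ and $E(u) = m$.

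\medskip
\noindent \textbf{Step 3.} \emph{Proof of \eqref{speed}.}

Now that $E(u) = m$, inequalities \eqref{lsc} force $a = E_\perp(u)$. It only remains to check that $c > 0$. The maps $u(\lambda x_1, x_\perp)$, $\lambda > 0$, all have momentum $\p$, so their energy is least at $\lambda = 1$. This gives $E(u) = \int_{\R^N} |\partial_1 u|^2$, whence
$$c \, \p \geq E(u) - 2 E_\perp(u) = \frac12 \int_{\R^N} (1 - |u|^2)^2.$$
If $c \leq 0$, then $c = 0$ and $|u| = 1$. The second equation in \eqref{hydro} then yields $\nabla u = 0$, a contradiction. \qed

\begin{remark}
Since $E(v_n) \to E(u)$, the weak convergences of $\nabla v_n$ and of $1 - |v_n|^2$ in $L^2(\R^N)$ are strong. For sequences in $W(\R^N)$, we thus recover the compactness of minimizing sequences established in \cite{CM}.
\end{remark}

\section{Proof of the main theorems}
\label{conclusion}

By Propositions \ref{nonvanishing} and \ref{key}, $\Emin(\p)$ is achieved whenever $\theta(\p) < \sqrt2$. Moreover, for any $\p > 0$, a minimizer is non-constant because its momentum is not zero. Applying Proposition \ref{key} to a constant sequence, we see that every minimizer solves \eqref{TWc} with the speed \eqref{speed}.

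\subsection{Dimension two: proof of Theorem \ref{dim2}}

By Proposition \ref{upper}, $\theta(\p) < \sqrt2$ for every $\p > 0$, and the theorem follows. \qed

\subsection{Dimension three: proof of Theorem \ref{dim3}}

Let $\p_0 = \inf \{ \p > 0 : \theta(\p) < \sqrt2 \}$. By Proposition \ref{upper} and Lemma \ref{dilation}, $\p_0$ is finite, $\theta(\p) = \sqrt2$ for $0 < \p \leq \p_0$, and $\theta(\p) < \sqrt2$ for $\p > \p_0$. In particular, there is a minimizer $u_\p$ for every $\p > \p_0$.

\medskip
\noindent \emph{Statement iii).} Let $u$ be a non-constant solution with $E(u) \leq 1$. Its speed satisfies $|c| \leq \sqrt2$ by Gravejat's theorem. By Proposition \ref{gap} and Lemma \ref{regularity}, $e(u) \geq \delta(1)/2$ on some ball of universal radius. Hence all non-constant solutions have energy at least $\mathcal{E}_0$, for a universal constant $0 < \mathcal{E}_0 \leq 1$. For $\p > \p_0$, we deduce that $\mathcal{E}_0 \leq E(u_\p) < \sqrt2 \p$. Therefore $\mathcal{E}_0 \leq \sqrt2 \p_0$, and in particular $\p_0 > 0$.

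\medskip
\noindent \emph{Statement i).} If $0 < p(v) = \p < \p_0$, then \eqref{lower}, written for $\p_0$, gives
$$E(v) > \theta(\p_0) \p = \sqrt2 \p = \Emin(\p).$$

\noindent \emph{Statement ii).} Only the case $\p = \p_0$ is left. Let $(u_n)$ be any sequence of minimizers with momenta $\p_n \to \p_0$; such sequences exist, with $\p_n > \p_0$. By the continuity of $\Emin$, it is a minimizing sequence for $\Emin(\p_0)$. The maps $u_n$ are subsonic solutions with energies bounded by some $M$. By Proposition \ref{gap}, we may translate them so that $e(u_n)(0) \geq \delta(M)$. By Lemma \ref{regularity}, a subsequence converges in $C^1_\loc(\R^3)$ to a map $u$ of finite energy with $e(u)(0) > 0$. This map is not constant, so Proposition \ref{key} provides a minimizer for $\Emin(\p_0) = \sqrt2 \p_0$.

\medskip
\noindent \emph{Statement iv).} Assume that there are minimizers $u_n$, with momenta $\p_n \geq \p_0$, such that $c(u_n) \to \sqrt2$. By \eqref{speed}, $\theta(\p_n) \to \sqrt2$. Since $\theta$ is non-increasing and smaller than $\sqrt2$ beyond $\p_0$, we have $\p_n \to \p_0$. As we have just seen, a translated subsequence converges in $C^1_\loc(\R^3)$ to a non-constant map $u$ of finite energy. Formula \eqref{speed}, Fatou's lemma and \eqref{nonconstant} now give
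$$\lim_{n \to + \infty} c(u_n) \leq \sqrt2 - \frac{E_\perp(u)}{\p_0} < \sqrt2,$$
a contradiction. \qed

\end{document}
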